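\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\def\e{\varepsilon}
\def\E{{\mathcal E}}
\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\ol{\overline}
\def\sHom{{\mathcal Hom}}
\def\wf{{\mathrm{Vect}^{\mathrm{wf}}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{notation}[thm]{Notation}

\title[Pseudo-effectivity and flatness on normal varieties]{Pseudo-effectivity of reflexive sheaves and \\ flatness on normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

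\begin{document}
\tolerance = 9999

\begin{abstract}
We prove that a pseudo-effective reflexive sheaf of degree zero on a normal complex projective variety is locally free and flat on the regular locus, with no restriction on the singularities. The connection is canonical, and it is compatible with all morphisms and tensor products. This answers a question of Langer on weakly flat vector bundles. We also show that the topological fundamental group of the regular locus has dense image in its S-fundamental group, and we prove a Lefschetz theorem for the latter.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Let $X$ be a normal complex projective variety of dimension $n$, let $H$ be an ample divisor, and let $U$ be the regular locus of $X$. When $X$ is smooth, Demailly, Peternell and Schneider \cite[Theorem 1.18]{DPS94} showed that a nef vector bundle with $c_1\cdot H^{n-1}=0$ is an iterated extension of unitary flat bundles. By the work of Simpson \cite[Corollary 3.10]{Sim92}, such a bundle is itself flat. This flatness criterion is what converts positivity of direct images into local triviality of fibrations, for instance in \cite{CH19}. It has been extended from nef bundles to pseudo-effective reflexive sheaves \cite{CCM21,HIM22,Wu22}. There are also versions for klt varieties \cite{HP19,IMZ23}, which use a quasi-\'etale cover on which flat bundles extend across the singularities \cite{GKP16}.

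For arbitrary normal singularities no such cover is available, and the local monodromy of a flat bundle on $U$ can have infinite order. Langer \cite{Lan26} studied this situation through \emph{weakly flat} bundles. These are the vector bundles $E$ on a big open subset of $U$ such that $E$ and $E^*$ are weakly positive over the whole of that subset. Using a criterion of Cao, Deng and Matsumura, he proved that every weakly flat bundle has a filtration with unitary flat quotients. Conversely, he proved that a bundle with such a filtration is weakly flat if it has an integrable connection which preserves the filtration and induces the unitary connections on the quotients \cite[Theorem 0.5]{Lan26}. The filtration alone is not enough. In the paragraph after that theorem he asks whether every weakly flat bundle has such a connection, that is, whether Simpson's half of the criterion survives.

We show that it does, under a weaker hypothesis. Pseudo-effectivity below means weak positivity at the generic point (Definition \ref{defn:psef}). A local system is called \emph{graded unitary} if its Jordan--H\"older factors are unitary.

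\begin{thm}[Theorem \ref{thm:main}]\label{thm:main_intro}
For a reflexive sheaf $\E$ on $X$, the following are equivalent.
\begin{itemize}
\item[(i)] $\E$ is pseudo-effective and $c_1(\E)\cdot H^{n-1}=0$.
\item[(ii)] $\E|_U$ is locally free and has an integrable algebraic connection with graded unitary monodromy.
\item[(iii)] $\E|_U$ is locally free and weakly flat.
\end{itemize}
\end{thm}

The implication (ii) $\Rightarrow$ (iii) is Langer's, and (iii) $\Rightarrow$ (i) is immediate. Our contribution is (i) $\Rightarrow$ (ii). We obtain it from a classification of these sheaves by unitary local systems with a nilpotent anti-holomorphic $1$-form (Theorem \ref{thm:equiv}). The classification answers Langer's question in a functorial form.

\begin{thm}[Corollary \ref{cor:connection}]\label{thm:connection_intro}
Let $U'\subseteq U$ be a big open subset. Every weakly flat bundle on $U'$ has a canonical integrable algebraic connection. These connections are compatible with tensor products, duals and all $\O_{U'}$-linear maps. They preserve every filtration by subbundles with unitary flat quotients, and they induce the unitary connections on the quotients.
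\end{thm}

We give two applications. The first shows that local freeness across the singular locus needs only a condition on \'etale covers.

\begin{thm}[Theorem \ref{thm:locfree}]\label{thm:locfree_intro}
Assume that $\pi_1^{\textup{\'et}}(U)\to\pi_1^{\textup{\'et}}(X)$ is an isomorphism. Then every pseudo-effective reflexive sheaf $\E$ with $c_1(\E)\cdot H^{n-1}=0$ is a flat and numerically flat vector bundle on $X$.
\end{thm}

This covers the maximally quasi-\'etale klt varieties. It also covers every local complete intersection which is smooth in codimension two, whether or not it is log canonical. The second application concerns the Tannaka group $\pi_1^S(U,x)$ of weakly flat bundles, introduced in \cite{Lan26}.

\begin{thm}[Theorems \ref{thm:dense} and \ref{thm:lefschetz}]\label{thm:pi_intro}
There is a natural homomorphism $\pi_1(U,x)\to\pi_1^S(U,x)(\C)$ with Zariski dense image. If $n\ge3$ and $X_1$ is a general hyperplane section of $X$, then $\pi_1^S(U\cap X_1,x)\to\pi_1^S(U,x)$ is an isomorphism for $x\in U\cap X_1$.
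\end{thm}

The difficulty in Theorem \ref{thm:main_intro} lies in the extension classes. For a flat bundle $F$ on $U$, the space $H^1(U,F)$ may have infinite dimension, whereas Hodge theory controls only the classes which come from Deligne's extension of $F$ to a resolution. We show that any other class obstructs pseudo-effectivity (Lemma \ref{lem:surface}). Let $0\to F\to E\to\O_U\to0$ be the extension defined by such a class. We prove that the image in $\O_U(kH)$ of every section of $(S^mE)(kH)$ vanishes along a fixed exceptional divisor, to an order which grows linearly in $m$. Thus $k/m$ cannot be small. A highly ramified cover and its trace map take care of irrational exponents of the monodromy.

\subsection{Notation}
We work over $\C$, except in Remark \ref{rem:charp}. An open subset of a normal variety is \emph{big} if its complement has codimension at least two. From now on $H$ is very ample. We put $\deg\E:=c_1(\E)\cdot H^{n-1}$, and stability refers to this degree. A vector bundle on a big open subset is identified with its reflexive extension when convenient. Holomorphic maps between algebraic vector bundles on a big open subset of a normal projective variety are algebraic, by Riemann's extension theorem and GAGA.

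For a vector bundle $M$ on a smooth projective curve, $\mu_{\max}(M)$ is the largest slope of a nonzero subsheaf. Recall that $\mu_{\max}(S^mM)=m\mu_{\max}(M)$ in characteristic zero. Cohomology of local systems is taken in the classical topology.

\section{Canonical extensions of local systems}\label{section:ext}

Throughout this section, $Y$ is a smooth projective variety, $D=\sum D_i$ is a simple normal crossing divisor, possibly zero, and $j:U:=Y\setminus D\hookrightarrow Y$ is the inclusion.

Let $\FF$ be a graded unitary local system on $U$, and let $F$ be the associated algebraic vector bundle with regular connection. The eigenvalues of the local monodromies have absolute value one. So for each $\R$-divisor $Z=\sum z_iD_i$ there is a unique locally free extension $F_Z$ of $F$ on which the connection has logarithmic poles, and on which the eigenvalues of the residue along $D_i$ lie in $[-z_i,1-z_i)$ \cite[II.5.4]{Del70}. The sheaf $F_0$ is Deligne's canonical extension. We use the following standard properties.
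\begin{itemize}
\item[(E1)] The functor $\FF\mapsto F_Z$ is exact. We have $F_Z\subseteq F_{Z'}$ for $Z\le Z'$, and $F_{Z+D_i}=F_Z(D_i)$.
\item[(E2)] A local section of $j_*F$ belongs to $F_Z$ if and only if, near a general point of each $D_i=\{t=0\}$, its coordinates in a multivalued flat frame are $O(|t|^{-z_i-\e})$ on sectors for every $\e>0$.
\item[(E3)] The stalk of $F_Z$ at the generic point of $D_i$ depends only on $z_i$. As a function of $z_i$ it is a right continuous step function with a discrete set of jumps.
\item[(E4)] The logarithmic de Rham complex of $F_0$ computes $H^\bullet(U,\FF)$ \cite[II.6.10]{Del70}. Projection to its term of degree zero gives maps
$$H^q(U,\FF)\cong\mathbb H^q(Y,\Omega_Y^\bullet(\log D)\otimes F_0)\to H^q(Y,F_0),$$
which are compatible with long exact sequences.
\end{itemize}
The sheaf $F_0$ and the maps in (E4) commute with restriction to a smooth hypersurface transversal to all strata of $D$.

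\begin{lem}\label{lem:slope}
Assume that $\dim Y=2$, and let $C$ be a component of $D$. Then
$$\mu_{\max}(F_Z|_C)\le Z\cdot C+|C^2|.$$
\end{lem}

\begin{proof}
By (E1) we may assume that $\FF$ is unitary. Near a point of $C$, take coordinates $(t,u)$ with $C=\{t=0\}$ and $D\subseteq\{tu=0\}$. Let $z$ and $z'$ be the coefficients of $Z$ along $\{t=0\}$ and $\{u=0\}$. The local monodromies are commuting unitary operators. Hence $F_Z$ has a local frame
$$f_l=t^{\beta_l-z}u^{\beta'_l-z'}e_l,\qquad \beta_l,\beta_l'\in[0,1),$$
where $(e_l)$ is a multivalued flat orthonormal frame. If $\{u=0\}$ is not in $D$, then $z'=\beta_l'=0$.

The residue along $C$ decomposes $F_Z|_C$ into eigenbundles $F^\beta$, where $F^\beta$ is locally spanned by the $f_l$ with $\beta_l=\beta$. For a local section $s=\sum s_lf_l$ of $F^\beta$, put
$$\|s\|^2:=\sum|s_l|^2|u|^{2\beta_l'}=\lim_{t\to0}|t|^{2(z-\beta)}|u|^{2z'}\Bigl|\sum s_lf_l\Bigr|^2.$$
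Let $M\subseteq F^\beta$ be a subbundle with a local frame $\sigma_1,\dots,\sigma_k$. The first expression shows that $\log\|\sigma_1\wedge\dots\wedge\sigma_k\|^2$ is subharmonic and not identically $-\infty$. The second shows that these functions are the local weights of a singular metric on the $\R$-line bundle $(\det M)^{-1}\otimes\O_C(k(Z-\beta C))$. Its degree is therefore nonnegative, and
$$\deg M\le k(Z-\beta C)\cdot C\le k(Z\cdot C+|C^2|).\qedhere$$
\end{proof}

Next we recall the Hodge theory of a unitary local system $V$ on $U$. Take local coordinates $t_1,\dots,t_n$ adapted to $D$. Let $\widetilde\Omega^q(V)$ be the $\O_Y$-module generated locally by the single-valued forms
\begin{equation}\label{eq:forms}
t^\gamma e\otimes\bigwedge_{i\in I}\frac{dt_i}{t_i},\qquad |I|=q,\quad\gamma\in\R_{\ge0}^n,\quad \gamma_i>0\ \text{ for } i\in I,
\end{equation}
where $e$ is a multivalued flat section. Thus $\widetilde\Omega^0(V)=V_0$ is the canonical extension, and $\widetilde\Omega^\bullet(V)$ is a subcomplex of its logarithmic de Rham complex.

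\begin{thm}[Timmerscheidt \cite{Tim86,Tim87}]\label{thm:tim}
The complex $\widetilde\Omega^\bullet(V)$ resolves $j_*V$, and its Hodge spectral sequence degenerates at $E_1$. The Hodge filtration on $H^q(Y,j_*V)$ is $q$-opposed to the complex conjugate of the Hodge filtration on $H^q(Y,j_*\ol V)$.
\end{thm}

We define
$$A^q(V):=\{\ol\alpha\mid\alpha\in H^0(Y,\widetilde\Omega^q(\ol V))\}.$$
By the degeneration, its elements are closed $V$-valued $(0,q)$-forms on $U$. In particular $A^0(V)$ is the space of flat sections. Since the filtrations are opposed, $A^q(V)$ is a complement to the first step of the Hodge filtration. In other words, the composite
\begin{equation}\label{eq:hodge}
A^q(V)\to H^q(U,V)\to H^q(Y,V_0)
\end{equation}
is an isomorphism. The functor $A^q$ is exact, because unitary local systems are semisimple. By (\ref{eq:forms}), the wedge product maps $A^p(V)\otimes A^q(V')$ into $A^{p+q}(V\otimes V')$.

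\begin{defn}\label{defn:P}
Let $\P$ be the category of pairs $P=(V,\eta)$, where $V$ is a unitary local system on $U$ and $\eta\in A^1(\mathrm{End}\,V)$ satisfies the following conditions:
\begin{itemize}
\item[(i)] $\eta\wedge\eta=0$.
\item[(ii)] There are local subsystems $0=V^0\subset\dots\subset V^s=V$ such that $\eta$ maps $V^i$ into $V^{i-1}$-valued forms.
\end{itemize}
Morphisms are the maps of local systems which commute with the forms. The connection $d+\eta$ on the smooth bundle underlying $V$ is flat, and its local system $\FF(P)$ is graded unitary. We write $\Phi(P)$ for the algebraic vector bundle associated with $\FF(P)$.
\end{defn}

The category $\P$ has tensor products, given by $\eta\otimes1+1\otimes\eta'$, and duals, given by $-\eta^t$. The functors $\FF$ and $\Phi$ respect both. Objects of $\P$ can be restricted to transversal hypersurfaces and to smooth projective curves in $U$. For $D=0$, this description of flat structures goes back to Simpson \cite[\S3]{Sim92}; see also \cite{Den21}.

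\begin{lem}\label{lem:coh}
$(1)$ Let $P=(V,\eta)\in\P$ and $F=\Phi(P)$. Let $K(P)$ be the subcomplex $(A^\bullet(V),\eta\wedge)$ of the smooth de Rham complex of $d+\eta$. Then for every $q$ the composite
$$\kappa^q:H^q(K(P))\to H^q(U,\FF(P))\to H^q(Y,F_0)$$
is an isomorphism.\\
$(2)$ Let $P',P''\in\P$ and $F=\Phi(\sHom(P'',P'))$. Every class in the image of $H^1(Y,F_0)\to H^1(U,F)$ is the class of an extension
$$0\to\Phi(P')\to\Phi(P)\to\Phi(P'')\to0$$
which comes from $\P$.
\end{lem}

\begin{proof}
For $\eta=0$, statement (1) is (\ref{eq:hodge}). In general, condition (ii) exhibits $P$ as an iterated extension of objects with $\eta=0$. The functors $K$, $\FF$ and $P\mapsto F_0$ are exact, and the maps $\kappa^q$ commute with the connecting homomorphisms by (E4). So (1) follows from the five lemma.

For (2), write $P'=(V',\eta')$ and $P''=(V'',\eta'')$. By (1), a class in $H^1(Y,F_0)$ equals $\kappa^1[\zeta]$ for some $\zeta\in A^1(\sHom(V'',V'))$ with $\eta'\wedge\zeta+\zeta\wedge\eta''=0$. Then
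$$P:=\left(V'\oplus V'',\begin{pmatrix}\eta'&\zeta\\0&\eta''\end{pmatrix}\right)$$
is an extension of $P''$ by $P'$ in $\P$. Apply $\sHom(P'',-)$ to this extension. The connecting homomorphism for $K$ sends the identity of $P''$ to $[\zeta]$. As $\kappa$ commutes with connecting homomorphisms, the extension $\Phi(P)$ has class $\kappa^1[\zeta]|_U$.
\end{proof}

\section{Pseudo-effectivity and sheaves of degree zero}\label{section:psef}

Let $X$ be a normal projective variety of dimension $n\ge1$ with regular locus $U$. Here we collect the formal properties of pseudo-effective sheaves and treat the stable ones.

\begin{defn}\label{defn:psef}
(i) A reflexive sheaf $\E$ on $X$ is \emph{pseudo-effective} if for each integer $a>0$ there is an integer $b>0$ such that the global sections of $(S^{ab}\E)^{**}(bH)$ generate it at the generic point.\\
(ii) A vector bundle $E$ on a big open subset $U'$ is \emph{weakly positive over $U'$} if for each $a>0$ there is a $b>0$ such that $(S^{ab}E)(bH)$ is globally generated on $U'$ \cite{Vie95}. It is \emph{weakly flat} if $E$ and $E^*$ are weakly positive over $U'$ \cite{Lan26}.
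\end{defn}

In the next lemma all tensor operations are reflexive. The lemma is well known, and the argument is that of Hartshorne \cite{Har66}.

\begin{lem}\label{lem:tensor}
Pseudo-effectivity passes to direct sums, tensor products, exterior powers and targets of generically surjective maps. A pseudo-effective sheaf has nonnegative degree.
\end{lem}

\begin{proof}
We first note that $\E$ is pseudo-effective if and only if for each $\e>0$ there is a $c$ such that $(S^m\E)(kH)$ is generically generated whenever $m\ge0$ and $k\ge\e m+c$. For the ``only if'' part, take $a\ge1/\e$, divide $m$ by $ab$, and choose $c$ to handle the finitely many remainders. For the ``if'' part, take $\e=1/(2a)$ and $b\ge 2c$.

The claims on direct sums and generically surjective maps are now clear. Let $r$ be the rank of $\E$, and let $T$ be $\bigwedge^d$ or $S^d$. Then $S^m(T\E)$ is a direct sum of Schur powers $S_\lambda\E$ with $|\lambda|=dm$. Each of these is a direct summand of $S^{\lambda_1}\E\otimes\dots\otimes S^{\lambda_r}\E$. So $S^m(T\E)(kH)$ is generically generated for $k\ge\e dm+r(c+1)$, and $T\E$ is pseudo-effective. The tensor product $\E\otimes\E'$ is a direct summand of $S^2(\E\oplus\E')$. Finally, pseudo-effectivity of $\det\E$ gives $a\deg\E+H^n\ge0$ for all $a>0$.
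\end{proof}

We do not claim the next proposition as new. For weakly flat bundles the corresponding result is \cite[Theorem 0.5 (2)]{Lan26}, where it is deduced from the criterion of Cao, Deng and Matsumura. We include a proof of the form that we need. Its last step follows Raufi \cite{Rau15} and Cao and P\u{a}un \cite{CP17}.

\begin{prop}\label{prop:stable}
Let $\E$ be a stable pseudo-effective reflexive sheaf of degree zero. Then $\E|_U$ is the vector bundle associated with a unitary local system.
\end{prop}

\begin{proof}
Let $r$ be the rank of $\E$, and let $U'\subseteq U$ be the locus where $\E$ is locally free. Dualizing a surjection onto $\E^*$, we embed $\E$ in $\O_X(aH)^{\oplus N}$ so that it is a subbundle over $U'$. Resolve the resulting rational map to a Grassmannian. We get a projective resolution $\rho:W\to X$, isomorphic over $U'$, and a subbundle $E\subseteq\rho^*\O_X(aH)^{\oplus N}$ which extends $\E|_{U'}$.

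A section of $(S^m\E)^{**}(kH)$ is a section of $S^m(\O_X(aH)^{\oplus N})(kH)$. Its pullback lies in the subbundle $S^mE\otimes\rho^*\O_X(kH)$ generically, hence everywhere. So this subbundle is generically generated for pairs $(m,k)$ with $k/m>0$ arbitrarily small. Let $\omega\in c_1(\rho^*H)$ be the pullback of a Fubini--Study form, and put $G:=E\otimes\det E$. We regard a Hermitian metric as a function on the total space, namely the squared norm.

\setcounter{step}{0}
\begin{step}
We construct a nonzero semi-definite Hermitian form $h$ on $G^*$ whose logarithm is plurisubharmonic on the total space.

For $(m,k)$ as above, the global sections define a singular metric on $\O_{\mathbb P(E)}(1)$ with curvature at least $-(k/m)\omega$. Its local weights are bounded above, and it is smooth over a dense Zariski open subset $W_0\subseteq W$. The bundle $G$ is the direct image of $K_{\mathbb P(E)/W}\otimes\O(r+1)$. Let $h_\e$ be the dual of its $L^2$ metric over $W_0$, where $\e:=(r+1)k/m$.

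Berndtsson's theorem \cite[Theorem 1.2]{Ber09} says that the relative adjoint direct image of a semi-positive line bundle under a smooth proper K\"ahler fibration is Nakano semi-positive. Applying it locally on $W_0$, after twisting by a potential of $\e\omega$, we get $dd^c\log h_\e\ge-\e\omega$.

Fix a smooth metric $h_0$ on $G^*$. The function $v_\e:=\log(h_\e/h_0)$ is bounded above, since the weights are. So it extends to a quasi-plurisubharmonic function on the compact manifold of lines in $G^*$. We rescale $h_\e$ so that $\sup v_\e=0$. Along a sequence $\e\to0$, the functions $v_\e$ converge in $L^1$ and almost everywhere to a quasi-plurisubharmonic function $v\not\equiv-\infty$. Put $h:=h_0e^v$. Then $\log h$ is plurisubharmonic, and $h(z\lambda)=|z|^2h(\lambda)$ for $z\in\C$. The identity
$$h(\lambda+\mu)+h(\lambda-\mu)=2h(\lambda)+2h(\mu)$$
holds almost everywhere on $G^*\oplus G^*$. Both sides are plurisubharmonic, so it holds everywhere. As $h$ is locally bounded, it is a semi-definite Hermitian form on each fiber.
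\end{step}

\begin{step}
We show that $h$ is definite on almost every fiber.

Let $C\subset U'$ be a general complete intersection curve of sufficiently high degrees. Then $G^*|_C$ is stable of degree zero, by the Mehta--Ramanathan theorem (\cite{MR84}; for the nef and big polarization $\rho^*H$ see \cite[Theorem 5.2]{Lan04}). By \cite{NS65}, it comes from an irreducible unitary local system.

For a local flat orthonormal frame $(e_l)$, the sum $\sum h(e_l)$ is independent of the frame. It is a subharmonic function on $C$, hence constant. Thus each $h(e_l)$ is harmonic. Its logarithm is subharmonic, so it is constant. Therefore $h|_C$ is parallel, and by irreducibility it is either zero or definite. Such curves cover a dense Zariski open subset of $W$. The fibers on which $h$ vanishes identically lie over a set of measure zero. This proves the claim.
\end{step}

\begin{step}
We show that $h$ is smooth and flat over $U'$.

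In a local frame, let $h_\nu$ be the convolutions of the matrix $h$ with radial kernels. They are smooth Griffiths semi-negative metrics which decrease to $h$. Hence $\log\det h$ is plurisubharmonic. The positive current $T:=dd^c\log\det h$ on $W$ represents $c_1(G)$, and
$$\int_WT\wedge\omega^{n-1}=(r+1)\deg\E=0.$$
Since $\omega$ is K\"ahler on $U'$, we get $T|_{U'}=0$.

Locally on $U'$ we may thus choose the frame so that $\det h=1$. Then $h$, $h_\nu$ and their inverses are locally uniformly bounded. The curvature of a Griffiths semi-negative metric is bounded by a constant times its trace. The positive forms $dd^c\log\det h_\nu$ tend to zero weakly, hence in mass on compact sets. So $\bar\partial(h_\nu^{-1}\partial h_\nu)\to0$ in $L^1_{\mathrm{loc}}$.

The entries of $h$ are linear combinations of bounded plurisubharmonic functions. Hence $\partial h\in L^2_{\mathrm{loc}}$, and $\partial h_\nu\to\partial h$ in $L^2_{\mathrm{loc}}$. It follows that $\theta:=h^{-1}\partial h$ is holomorphic. The equations $\partial h=h\theta$ and $\bar\partial h=\theta^*h$ show that $h$ is smooth, and its curvature $\bar\partial\theta$ vanishes.
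\end{step}

Thus $G|_{U'}$ is Hermitian flat. Since $\det G=(\det E)^{r+1}$, so are $\det E$ and $E$ over $U'$. The unitary local system extends to $U$ because $\pi_1(U')=\pi_1(U)$. Its bundle is $\E|_U$ by reflexivity.
\end{proof}

\begin{cor}\label{cor:closed}
Pseudo-effective reflexive sheaves of degree zero are semistable. Their class is closed under tensor products, duals, saturated subsheaves of degree zero, and reflexive hulls of torsion free quotients of degree zero.
\end{cor}

\begin{proof}
Lemma \ref{lem:tensor} gives semistability and the claims on tensor products and quotients. Let $\E$ be a sheaf of rank $r$ in the class. By Proposition \ref{prop:stable}, $L:=(\det\E)^{-1}|_U$ is unitary flat. Take a resolution $\pi:Y\to X$, isomorphic over $U$, such that $D=Y\setminus U$ is a simple normal crossing divisor. The residue formula gives $c_1(L_0)=-\sum\alpha_i[D_i]$ with $\alpha_i\in[0,1)$. Hence $L_0(D)^{\otimes a}\otimes\pi^*\O_X(H)$ is big for each $a>0$, and $L$ is pseudo-effective. Therefore $\E^*\cong\bigwedge^{r-1}\E\otimes L$ is pseudo-effective. A saturated subsheaf of $\E$ is, on a big open subset, the dual of a quotient of $\E^*$.
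\end{proof}

\section{Main theorem}\label{section:main}

We prove Theorems \ref{thm:equiv} and \ref{thm:main} after three lemmas on extension classes. The first one is the heart of the argument. Choosing a lattice on which the extension does not split is an idea of Langton \cite{Lang75}. The gain of positivity from a nonsplit extension on a curve was observed by Gieseker \cite{Gie71}.

\begin{lem}\label{lem:surface}
Let $\pi:Y\to X$ be a birational morphism from a smooth projective surface to a normal projective surface, whose exceptional divisor $D=\sum D_i$ has simple normal crossings. Put $U':=Y\setminus D$. Let $F$ be the bundle of a graded unitary local system on $U'$, and let
$$0\to F\to E\to\O_{U'}\to0$$
be an extension with class $\xi\in H^1(U',F)$. If $E$ is pseudo-effective as a sheaf on $X$, then $\xi$ lies in the image of $H^1(Y,F_0)$.
\end{lem}

\begin{proof}
Suppose that $\xi$ is not in the image. We show that $E$ is not pseudo-effective.

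\setcounter{step}{0}
\begin{step}
We find the order of the pole of $\xi$.

The matrix $(D_i\cdot D_j)$ is negative definite. So the $\R$-divisors $A=\sum a_iD_i$ with $A\cdot D_i<0$ for all $i$ form a nonempty open set, and all their coefficients are positive. Choose such an $A$ outside countably many hyperplanes. By (E3), we can then arrange that, at each $c>0$, the family $F_{cA}$ jumps along at most one component of $D$.

Since $U'\hookrightarrow Y$ is affine, we have $H^1(U',F)=\varinjlim_cH^1(Y,F_{cA})$. By (E3) there is a smallest $c\ge0$ such that $\xi$ lifts to a class $\tilde\xi\in H^1(Y,F_{cA})$. By assumption $c>0$. So the family jumps at $c$, along exactly one component, say $D_1$. For every integer $N>0$ we have $F_{cA-D_1/N}\subseteq F_{(c-\delta)A}$ when $\delta>0$ is small. Hence
\begin{equation}\label{eq:minimal}
\xi\text{ does not lift to }H^1(Y,F_{cA-D_1/N}).
\end{equation}
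\end{step}

\begin{step}
We pass to a cover on which this lattice is negative along the exceptional curves.

Fix $N$ so large that $cA\cdot D_i+|D_i^2|/N<0$ for all $i$. Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz04} gives a finite flat morphism $g:Y'\to Y$ from a smooth projective surface with $g^*D_i=ND_i'$. Here each $D_i'$ is smooth, and $D':=\sum D_i'$ has simple normal crossings. The intersection form on the components of $D'$ is negative definite, because $\pi\circ g$ contracts them.

Let $F':=g^*F$ be the bundle of the pulled back local system, and put $G:=F'_{g^*(cA)}$. Let $C$ be a component of $D_i'$, of degree $d_C$ over $D_i$. Then $C^2=D_i'\cdot C=d_CD_i^2/N$. So Lemma \ref{lem:slope} gives
\begin{equation}\label{eq:negative}
\mu_{\max}(G|_C)\le d_C\left(cA\cdot D_i+|D_i^2|/N\right)<0.
\end{equation}
By (E2), pullback maps $F_{cA}$ into $g_*G$. Let $\xi'\in H^1(Y',G)$ be the image of $\tilde\xi$, and let
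\begin{equation}\label{eq:cover}
0\to G\to E'\to\O_{Y'}\to0
\end{equation}
be the extension that it defines. On $Y'\setminus D'$ this is the pullback of the given extension.
\end{step}

\begin{step}
We show that (\ref{eq:cover}) does not split on some component $C_0$ of $D_1'$.

The components of $D_1'$ are disjoint. If the sequence split on all of them, then $\xi'$ would come from $H^1(Y',G(-D_1'))$. We have
$$G(-D_1')=F'_{g^*(cA-D_1/N)}.$$
The trace $g_*g^*F\to F$ is the sum over the sheets of $g$. By (E2) it maps $g_*(G(-D_1'))$ into $F_{cA-D_1/N}$. The trace of $g^*\xi$ is $(\deg g)\xi$. So $\xi$ would lift to $H^1(Y,F_{cA-D_1/N})$, contrary to (\ref{eq:minimal}).
\end{step}

\begin{step}
We bound the slopes of $E'$.

By (\ref{eq:negative}), we have $\mu_{\max}(E'|_C)\le0$ for every component $C$ of $D'$. Let $M\subseteq E'|_{C_0}$ be a nonzero subsheaf. If $M\cap G|_{C_0}\ne0$, then $\deg M\le\deg(M\cap G|_{C_0})<0$. Otherwise $M$ embeds in $\O_{C_0}$. This embedding is not surjective, by Step 3, so again $\deg M<0$. Writing $r$ for the rank of $E$, we obtain
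$$\mu_{\max}(E'|_{C_0})\le-1/r.$$
\end{step}

\begin{step}
We bound the sections of the symmetric powers.

Let $\sigma\in H^0(U',(S^mE)(kH))$ be a section whose image $s\in H^0(X,\O_X(kH))$ is nonzero. Put $H':=g^*\pi^*H$. We view $g^*\sigma$ as a rational section of $(S^mE')(kH')$, regular outside $D'$. Let $b_C$ be its order along a component $C$ of $D'$, and put $B:=\sum b_CC$. Then $g^*\sigma$ is a regular section of $(S^mE')(kH'-B)$ which vanishes identically on no $C$. As $H'\cdot C=0$, Step 4 yields
$$B\cdot C\le m\mu_{\max}(E'|_C)\le0\quad\text{for all }C,\qquad B\cdot C_0\le-m/r.$$
The first inequalities and negative definiteness give $B\ge0$. Hence $b_{C_0}C_0^2\le B\cdot C_0\le-m/r$.

The nonzero section $g^*\pi^*s$ of $\O_{Y'}(kH')$ vanishes along $B$. Intersecting with a fixed ample divisor $L$ on $Y'$, we find
$$k\,(H'\cdot L)\ge B\cdot L\ge b_{C_0}\ge\frac{m}{r|C_0^2|}.$$
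The data $Y'$, $L$ and $C_0$ do not depend on $m$, $k$ or $\sigma$. So $k/m$ is bounded below by a positive constant. A section $\sigma$ as above exists whenever $(S^mE)(kH)$ is generically generated. Hence $E$ is not pseudo-effective.\qedhere
\end{step}
\end{proof}

\begin{notation}\label{notation:main}
Let $X$ be a normal projective variety of dimension $n\ge1$ with regular locus $U$. Let $\pi:Y\to X$ be a projective resolution which is an isomorphism over $U$, and such that $D:=Y\setminus U$ is a simple normal crossing divisor. Let $\P$ and $\Phi$ be as in Definition \ref{defn:P}.

If $n\ge3$ and $X_1\in|dH|$ is general, we put $Y_1:=\pi^{-1}(X_1)$ and $U_1:=U\cap X_1$. By Bertini's theorems, $X_1$ is normal with regular locus $U_1$, and $Y_1$ is smooth and transversal to the strata of $D$. Thus $Y_1\to X_1$ is a resolution of the same kind.
\end{notation}

\begin{lem}\label{lem:restrict}
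In the situation of \ref{notation:main}, assume that $n\ge3$.
\begin{itemize}
\item[$(1)$] For any $d\ge1$ and general $X_1\in|dH|$, we have $\pi_1(U_1)\cong\pi_1(U)$. Moreover $H^1(Y,F_0)\to H^1(Y_1,F_0|_{Y_1})$ is surjective for every $F=\Phi(P)$ with $P\in\P$.
\item[$(2)$] Let $F$ be a vector bundle on a big open subset $U'\subseteq U$, and let $W\subseteq H^1(U',F)$ be a subspace of finite dimension. For $d\gg0$ and general $X_1\in|dH|$, the map $W\to H^1(U'\cap X_1,F)$ is injective.
\end{itemize}
\end{lem}

\begin{proof}
The first claim of (1) is the Lefschetz theorem for smooth quasi-projective varieties \cite[II.1.2]{GM88}. It implies $H^1(U,\FF(P))\cong H^1(U_1,\FF(P))$. By Lemma \ref{lem:coh} (1) on $Y_1$, this group surjects onto $H^1(Y_1,F_0|_{Y_1})$. The surjection factors through $H^1(Y,F_0)$, which proves (1).

For (2), let $0\to F\to E_W\to W\otimes\O_{U'}\to0$ be the universal extension, and let $\mathcal R$ be the reflexive extension of $E_W$ to $X$. The map $H^0(X,\mathcal R)\to W$ is zero, because the connecting homomorphism is the inclusion of $W$. Since $\mathcal R$ has depth at least two at closed points, the lemma of Enriques--Severi--Zariski gives $H^1(X,\mathcal R(-dH))=0$ for $d\gg0$.

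For general $X_1$, the sheaf $\mathcal R|_{X_1}$ is reflexive and $U'\cap X_1$ is big in $X_1$. Hence $H^0(X,\mathcal R)\to H^0(U'\cap X_1,E_W)$ is surjective. So the map $H^0(U'\cap X_1,E_W)\to W$ is zero as well. Its image is the kernel of the map in (2).
\end{proof}

\begin{lem}\label{lem:regular}
In the situation of \ref{notation:main}, let $P',P''\in\P$, and let
$$0\to\Phi(P')|_{U'}\to E\to\Phi(P'')|_{U'}\to0$$
be an extension on a big open subset $U'\subseteq U$. Put $F:=\Phi(\sHom(P'',P'))$. If $E$ is pseudo-effective, then the class $\xi\in H^1(U',F)$ of the extension lies in the image of $H^1(Y,F_0)$.
\end{lem}

\begin{proof}
Flat bundles have degree zero, as one sees on a general complete intersection curve. So $\deg E=0$. Let $E_1\subseteq\sHom(\Phi(P''),E)$ be the preimage of $\O_{U'}\cdot\mathrm{id}$. It is an extension of $\O_{U'}$ by $F$ with class $\xi$, and it is pseudo-effective by Corollary \ref{cor:closed}. We may therefore assume that $P''$ is the unit object. We argue by induction on $n$.

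If $n=1$, then $U'=Y$ and there is nothing to prove. If $n=2$, we apply Lemma \ref{lem:surface} to the blow-up of $Y$ at the finite set $U\setminus U'$. The canonical extension on the blow-up is the pullback of $F_0$, and it has the same cohomology as $F_0$.

Let $n\ge3$. Let $W$ be the span of $\xi$ and the image of $H^1(Y,F_0)$. Choose $d\gg0$ and a very general $X_1\in|dH|$. Then both parts of Lemma \ref{lem:restrict} apply. The restriction of $E$ to $U'\cap X_1$ is pseudo-effective, since $X_1$ meets each of the countably many open sets of generation. By induction and Lemma \ref{lem:restrict} (1), there is a class $\xi_0$ in the image of $H^1(Y,F_0)$ which has the same restriction to $U'\cap X_1$ as $\xi$. Lemma \ref{lem:restrict} (2) gives $\xi=\xi_0$.
\end{proof}

For the converse direction we quote the following result.

\begin{thm}[{Langer \cite[Theorem 0.5 (1)]{Lan26}}]\label{thm:langer}
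Let $E$ be a vector bundle on a smooth big open subset of a normal complex projective variety. If $E$ has an integrable algebraic connection with graded unitary monodromy, then $E$ is weakly flat.
\end{thm}

We now come to the main results.

\begin{thm}\label{thm:equiv}
In the situation of \ref{notation:main}, the functor which sends $P$ to the reflexive extension of $\Phi(P)$ is a tensor equivalence from $\P$ to the category of pseudo-effective reflexive sheaves of degree zero on $X$.
\end{thm}

\begin{thm}\label{thm:main}
For a reflexive sheaf $\E$ on $X$, the following are equivalent.
\begin{itemize}
\item[(i)] $\E$ is pseudo-effective and $\deg\E=0$.
\item[(ii)] $\E|_U$ is locally free and has an integrable algebraic connection with graded unitary monodromy.
\item[(iii)] $\E|_U$ is locally free and weakly flat.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
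Each $\Phi(P)$ has degree zero, and it is pseudo-effective by Theorem \ref{thm:langer}. So the functor is well defined.

\setcounter{step}{0}
\begin{step}
We show that $\Phi$ is fully faithful.

Using internal Hom, it suffices to show that every $s\in H^0(U,\Phi(V,\eta))$, viewed as a smooth section of the bundle underlying $V$, satisfies $ds=0$ and $\eta s=0$. Let $C\subset U$ be a smooth projective curve. We apply Lemma \ref{lem:coh} (1) on $C$, with empty boundary and $q=0$. It shows that the $1$-forms $ds$ and $\eta s$ restrict to zero on $C$. The tangent lines of complete intersection curves are dense in the projectivized tangent bundle of $U$. Hence both forms vanish.
\end{step}

\begin{step}
We show that every pseudo-effective reflexive sheaf $\E$ of degree zero satisfies $\E|_U\cong\Phi(P)$ for some $P$.

We use induction on the rank. If $\E$ is stable, then Proposition \ref{prop:stable} gives $P=(V,0)$. Otherwise, by Corollary \ref{cor:closed}, there is an exact sequence of vector bundles
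$$0\to E'\to\E|_{U'}\to E''\to0$$
on a big open subset $U'\subseteq U$, where $E'$ and $E''$ are pseudo-effective, of degree zero and of smaller rank. By induction they are the restrictions of $\Phi(P')$ and $\Phi(P'')$ for some $P',P''\in\P$. By Lemma \ref{lem:regular}, the extension class comes from $H^1(Y,F_0)$, where $F=\Phi(\sHom(P'',P'))$. Lemma \ref{lem:coh} (2) then gives $P\in\P$ with $\E|_{U'}\cong\Phi(P)|_{U'}$. This isomorphism extends to $U$ by reflexivity.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:equiv} gives (i) $\Rightarrow$ (ii), and Theorem \ref{thm:langer} gives (ii) $\Rightarrow$ (iii). Under (iii), both $\E$ and $\E^*$ are pseudo-effective. So $\deg\E=0$ by Lemma \ref{lem:tensor}.
\end{proof}

We close this section with two corollaries.

\begin{cor}\label{cor:connection}
Let $U'\subseteq U$ be a big open subset. Every weakly flat bundle $E$ on $U'$ has an integrable algebraic connection $\nabla_E$ with the following properties.
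\begin{itemize}
\item[$(1)$] Every $\O_{U'}$-linear map between weakly flat bundles is horizontal, and the assignment $E\mapsto\nabla_E$ respects tensor products and duals.
\item[$(2)$] Every filtration of $E$ by subbundles with unitary flat quotients is preserved by $\nabla_E$. The induced connections on the quotients are the unitary ones.
\end{itemize}
\end{cor}

\begin{proof}
The reflexive extension of $E$ is pseudo-effective of degree zero. Choose an isomorphism $E\cong\Phi(P)|_{U'}$ and transport the connection of $\Phi(P)$. Since $\Phi$ is fully faithful, the result is independent of this choice and satisfies (1).

The members of a filtration as in (2) have degree zero. They and their quotients are weakly flat, by Corollary \ref{cor:closed} and Theorem \ref{thm:main}. So the inclusions and projections are horizontal. A unitary flat bundle is $\Phi(V,0)$, whose connection is the unitary one.
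\end{proof}

We call $\nabla_E$ the \emph{canonical connection}. It does not depend on $Y$. Indeed, on every smooth projective curve in $U'$ it restricts to the canonical connection of the restricted bundle, and these restrictions determine it.

\begin{cor}\label{cor:ext}
Let $E'$ and $E''$ be weakly flat bundles on $U$, and give $F:=\sHom(E'',E')$ its canonical connection. Then $H^1(Y,F_0)\to H^1(U,F)$ is injective. An extension of $E''$ by $E'$ is weakly flat if and only if its class lies in $H^1(Y,F_0)$.
\end{cor}

\begin{proof}
The second assertion follows from Lemmas \ref{lem:regular} and \ref{lem:coh} (2), together with Theorem \ref{thm:langer}. For the first, we use the notation of the proof of Lemma \ref{lem:coh} (2). If $\kappa^1[\zeta]$ vanishes on $U$, then $\Phi(P)\to\Phi(P'')$ has a section. By full faithfulness, so does $P\to P''$. Hence $[\zeta]=0$.
\end{proof}

\begin{eg}\label{eg:cone}
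Let $X$ be the normal projective cone over a curve $C$ of positive genus, with respect to an ample line bundle $L$. Then $U$ is the total space of $L$, and
$$H^1(U,\O_U)=\bigoplus_{k\ge0}H^1(C,L^{-k})$$
has infinite dimension. An extension of $\O_U$ by $\O_U$ is pseudo-effective exactly when its class lies in the summand $H^1(C,\O_C)=H^1(Y,\O_Y)$.
\end{eg}

\begin{rem}\label{rem:charp}
The conclusion of Lemma \ref{lem:surface} fails in characteristic $p>0$, even for $F=\O_U$. There are curves $C$ with an ample line bundle $L$ and a nonzero class in $H^1(C,L^{-1})$ which is killed by Frobenius \cite{Tan72}. On the cone of Example \ref{eg:cone}, this class defines an extension of $\O_U$ by $\O_U$ whose Frobenius pullback is trivial. The extension is weakly flat by \cite[Proposition 4.1]{Lan26}, but its class does not come from $H^1(Y,\O_Y)$.
\end{rem}

\section{Results on fundamental groups}\label{section:pi}

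We keep the situation of \ref{notation:main}. We first combine Theorem \ref{thm:main} with the extension argument of Greb, Kebekus and Peternell \cite{GKP16}.

\begin{thm}\label{thm:locfree}
Assume that $\pi_1^{\textup{\'et}}(U)\to\pi_1^{\textup{\'et}}(X)$ is an isomorphism. Then every pseudo-effective reflexive sheaf $\E$ of degree zero is a flat and numerically flat vector bundle on $X$.
\end{thm}

\begin{proof}
Let $\Gamma$ be the monodromy group of the canonical connection on $\E|_U$. It is finitely generated and linear, hence residually finite by Malcev's theorem. Since $X$ is normal, $\pi_1(U)\to\pi_1(X)$ is surjective. By assumption its kernel dies in every finite quotient of $\pi_1(U)$, so it dies in $\Gamma$. Thus the local system extends to a graded unitary local system on $X$. The associated vector bundle is algebraic by GAGA, and it equals $\E$ by reflexivity. It is an iterated extension of unitary flat bundles, so it is numerically flat.
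\end{proof}

The assumption holds for local complete intersections which are smooth in codimension two, by Grothendieck's purity theorem \cite[X.3.4]{SGA2}. For a klt variety it holds after a finite quasi-\'etale cover \cite[Theorem 1.5]{GKP16}.

Langer \cite{Lan26} showed that the category $\wf(U)$ of weakly flat bundles, with the fiber at a point $x\in U$, is neutral Tannakian. Its Tannaka group is $\pi_1^S(U,x)$.

\begin{thm}\label{thm:dense}
The monodromy of the canonical connections defines a homomorphism $\pi_1(U,x)\to\pi_1^S(U,x)(\C)$ with Zariski dense image. Moreover,
$$\mathrm{Hom}(\pi_1^S(U,x),\mathbb G_a)\cong H^1(Y,\O_Y).$$
\end{thm}

\begin{proof}
By Corollary \ref{cor:connection}, taking monodromy is a fully faithful tensor functor from $\wf(U)$ to the representations of $\pi_1(U,x)$. It is compatible with the fibers at $x$. A subrepresentation of the monodromy of $E$ is graded unitary, so it defines a weakly flat subbundle $E'\subseteq E$. The inclusion is horizontal for the canonical connections. Hence the subrepresentation is the monodromy of $\nabla_{E'}$. Density now follows from \cite[Proposition 2.21]{DM82}.

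The group $\mathrm{Hom}(\pi_1^S(U,x),\mathbb G_a)$ classifies the weakly flat extensions of $\O_U$ by $\O_U$. So the last assertion is Corollary \ref{cor:ext}.
\end{proof}

\begin{thm}\label{thm:lefschetz}
Assume that $n\ge3$, and let $X_1\in|H|$ be general. Then $\pi_1^S(U_1,x)\to\pi_1^S(U,x)$ is an isomorphism for $x\in U_1$.
\end{thm}

\begin{proof}
We show that restriction $\wf(U)\to\wf(U_1)$ is an equivalence. It respects the canonical connections, because objects of $\P$ restrict to $Y_1$. All morphisms are horizontal and $\pi_1(U_1)\cong\pi_1(U)$, so restriction is fully faithful.

Unitary local systems on $U_1$ extend to $U$. By Theorem \ref{thm:equiv}, any other weakly flat bundle on $U_1$ is an extension of two weakly flat bundles of smaller rank. By induction on the rank, these two extend to weakly flat bundles $E'$ and $E''$ on $U$. Put $F:=\sHom(E'',E')$. The extension class lies in $H^1(Y_1,F_0|_{Y_1})$ by Corollary \ref{cor:ext}, and it lifts to $H^1(Y,F_0)$ by Lemma \ref{lem:restrict} (1). The lift defines the required weakly flat bundle on $U$, again by Corollary \ref{cor:ext}.
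\end{proof}

\section{Questions}\label{section:ques}

Our proof uses projectivity to cut down to curves and surfaces. On a normal compact K\"ahler space one can define pseudo-effectivity by singular Hermitian metrics whose curvature has arbitrarily small negative part.

\begin{ques}
Does the implication (i) $\Rightarrow$ (ii) of Theorem \ref{thm:main} hold on every normal compact K\"ahler space, with a holomorphic connection?
\end{ques}

Our second question concerns the sheaf $\Omega_X^{[1]}$ of reflexive differentials. Suppose that it is pseudo-effective and that $K_X\cdot H^{n-1}=0$. Then $\Omega^1_U$ is flat and weakly flat by Theorem \ref{thm:main}. If $X$ is klt and $n\ge2$, it follows from \cite[Theorem 0.4]{Lan26} that $X$ is a quasi-\'etale quotient of an abelian variety.

\begin{ques}
Is the same conclusion true for every normal projective variety $X$?
\end{ques}

\end{document}
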